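# THE SHAPE OF THE AMERICAN PUT EXERCISE BOUNDARY BY LIE SYMMETRY METHODS

Claude

*Autonomous unpublished manuscript*

We use Lie symmetries of the Black–Scholes equation to describe the early exercise boundary $b$ of an American put with interest rate $r>0$, dividend yield $q\ge0$ and volatility $\sigma$. The orbit of a stationary solution provides exact solutions whose free boundaries are straight lines in log price. By comparing the option value with them, we prove that $\ln b$ is strictly convex whenever $q\le r$, and that for $q>r$ it has at most one concave arc. The arc is absent when $\sigma$ is small or $q$ is large, and present when $\sigma$ is large. In particular, $b$ is convex for every volatility if and only if $q\le r$.

**1. Introduction.** Consider an asset whose price solves

$$dS_u=(r-q)S_u\,du+\sigma S_u\,dB_u,\qquad S_0=S,\tag{1.1}$$

where $B$ is a standard Brownian motion, $r>0$, $q\ge0$ and $\sigma>0$. The American put with strike $K$ and time $\tau$ to expiry is worth

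$$\sup_{\varrho\le\tau}E\big(e^{-r\varrho}(K-S_\varrho)^+\big),\tag{1.2}$$

the supremum being over stopping times. Immediate exercise is optimal exactly when $S\le b(\tau)$, for a decreasing function $b$ with no known closed form. We ask when $b$ is convex, and what it looks like when it is not.

For $q=0$, convexity was proved by Ekström [7] and by Chen, Chadam, Jiang and Zheng [2], using ideas of Friedman and Jensen [8]. Liu [11] treats the range $q+\sigma^2/2\le r$ and leaves the rest of $q\le r$ open. Chen, Cheng and Chadam [4] showed that convexity fails when $q-r$ is positive and small. We obtain the following description.

- If $q\le r$, then $\ln b$ is strictly convex and $b''>0$ (Theorem 3.1).
- If $q>r$, then $\ln b$ is either strictly convex, or convex, then concave, then convex again (Theorem 4.1).
- Both alternatives occur for every pair $q>r$. The first holds for small $\sigma$ and the second for large $\sigma$. For fixed $r$ and $\sigma$, the first holds for all large $q$ (Theorems 5.1 and 5.2).

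We know of no published proof of the first statement in the full range, though its proof is short and may have been found independently. For $q>r$, we know of no earlier bound on the number of inflections, and of no parameter values for which global convexity had been proved.

Our construction resembles an idea of Craddock and Lennox [5]. They apply a one parameter symmetry group to a stationary solution, and recover a fundamental solution by treating the group parameter as a Laplace variable. We use the orbit of a stationary solution to recover a free boundary. Here the parameter is the slope of a line, so it acts as a Legendre variable. The other ingredients are intersection comparison with exact solutions, as in Galaktionov [9], and a version of Matano's lap number principle [12], which we prove in the form needed.

Section 2 constructs the exact solutions. Section 3 uses them to transform the option value and settles the case $q\le r$. Section 4 treats $q>r$, and Section 5 shows when each shape occurs.

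The method needs no formula for $b$ and covers all maturities at once. Its limitation is that it works in log price, because that is where the symmetries act. For $q>r$ it confines the nonconvexity of $b$ to one time interval, but it counts inflection points only for $\ln b$.

**2. Calculating the comparison solutions.** Put

$$x=\ln\frac SK,\quad t=\frac{\sigma^2\tau}2,\quad k=\frac{2r}{\sigma^2},\quad \ell=\frac{2q}{\sigma^2},\quad n=1+\ell-k.$$

Write the value (1.2) as $Kp(x,t)$ and the boundary as $b=Ke^{s(t)}$. Define

$$L=\partial_x^2-n\partial_x-k,\qquad h(x)=k-\ell e^x,\qquad w=p-(1-e^x).$$

Then $L(1-e^x)=-h$. The zero of $h$ is $a=\ln(k/\ell)$, with $a=+\infty$ if $\ell=0$. Let $m_-<0<m_+$ be the roots of $m^2-nm-k=0$.

2.1. *The free boundary problem.* We use four known facts. See [6] for (F1) and (F2), [1, 3] for (F3) and [10] for (F4).

(F1) The function $p$ is continuous, nonincreasing in $x$ and nondecreasing in $t$. Also $p(x,0)=(1-e^x)^+$ and $0\le p\le1$. For $t>0$ we have $w=0$ on $x\le s(t)$ and $w_x(s(t),t)=0$. In $\Omega=\{x>s(t),\,t>0\}$ we have $p>(1-e^x)^+$ and $p_t=Lp$, that is, $w_t=Lw-h$.

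(F2) The function $s$ is continuous and nonincreasing on $[0,\infty)$, with $s(0)=\min(0,a)$. Further $s\ge s_\infty$ and $p\le p_\infty$, where $e^{s_\infty}=m_-/(m_--1)$ and $p_\infty$ is the perpetual put. It equals $1-e^x$ for $x\le s_\infty$, and $(1-e^{s_\infty})e^{m_-(x-s_\infty)}$ for $x\ge s_\infty$.

(F3) The function $s$ is $C^\infty$ for $t>0$. Consequently $p$ is smooth in $\Omega$ up to its lateral boundary.

(F4) If $q>r$, then $(s(0)-s(t))/\sqrt t$ has a positive limit as $t\to0$.

Write $\nu=-\dot s$ for the speed of the boundary. Differentiating $w=w_x=0$ along $x=s(t)$ gives

$$w_t=0,\qquad w_{xx}=h(s),\qquad w_{xt}=\nu h(s)\qquad\text{at }x=s(t)+.\tag{2.1}$$

The strong maximum principle gives $w_t>0$ in $\Omega$. Hopf's lemma and (2.1) then give $\nu(t)>0$ and $h(s(t))>0$ for $t>0$.

For $\mu\ge0$ let

$$Z(\mu,\xi)=\frac{\sinh(\sqrt\mu\,\xi)}{\sqrt\mu}=\xi\prod_{j\ge1}\Big(1+\frac{\mu\xi^2}{j^2\pi^2}\Big).\tag{2.2}$$

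If $f$ is $C^1$ and piecewise $C^2$, with $f(y)=f'(y)=0$, then variation of constants gives

$$f(x)=\int_y^xH(x-z)\,Lf(z)\,dz,\qquad H(\xi)=e^{n\xi/2}Z(n^2/4+k,\xi).\tag{2.3}$$

The kernel $H$ is positive for $\xi>0$, and $H(\xi)\ge\xi$ when $n\ge0$.

2.2. *Solutions with a straight free boundary.* The equation $u_t=Lu$ has the Galilean symmetry

$$u(x,t)\longmapsto e^{\varepsilon x+(\varepsilon^2-n\varepsilon)t}u(x+2\varepsilon t,t).$$

The orbit of the stationary solution $e^{m_+x}$ consists of the solutions $e^{mx+(m^2-nm-k)t}$, $m\in\mathbb R$.

Fix $c>0$ and restrict these to a line of slope $-c$. They are constant on it when $m^2-(n+c)m-k=0$. They are proportional to $e^x$ on it when $m^2-(n+c)m-(k-c)=0$. The roots of these two equations are, respectively, $m_1^\pm$ and $m_2^\pm$, where

$$m_j^\pm=\frac{n+c}2\pm\sqrt{\mu_j},\qquad \mu_1=\frac{(n+c)^2}4+k,\qquad \mu_2=\mu_1-c=\frac{(n+c-2)^2}4+\ell .$$

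These members of the orbit can therefore match both terms of the payoff $1-e^x$. Define $F$ and $G$ by

$$\begin{aligned}F''-(n+c)F'-kF&=0,& F(0)&=1,& F'(0)&=0,\\ G''-(n+c)G'-(k-c)G&=0,& G(0)&=1,& G'(0)&=1.\end{aligned}\tag{2.4}$$

With $\xi=x-y$, put

$$P(x;y,c)=F(\xi)-e^yG(\xi),\qquad W=P-(1-e^x),\qquad V=-\partial_yP,\qquad Y=\partial_cP.$$

PROPOSITION 2.1. *We have $W=W_x=0$ at $x=y$, and*

$$LP=cV,\qquad LW=cV+h.\tag{2.5}$$

*Thus $P(x;y-ct,c)$ solves $u_t=Lu$ and fits the payoff smoothly along $x=y-ct$. With $Z_j=Z(\mu_j,\xi)$ and $Z_j^*=\partial_\mu Z(\mu_j,\xi)$,*

$$V=e^{(n+c)\xi/2}(kZ_1-\ell e^yZ_2),\qquad Y=e^{(n+c)\xi/2}(kZ_1^*-\ell e^yZ_2^*).\tag{2.6}$$

PROOF. The values at $x=y$ follow from (2.4). We have $V=F'-e^y(G'-G)$, while $LF=cF'$ and $LG=c(G'-G)$. This gives (2.5).

The functions $F'$ and $G'-G$ solve the two equations in (2.4) and vanish at $0$, with slopes $k$ and $\ell$. This gives the formula for $V$. Differentiating (2.4) in $c$ shows that $\partial_cF$ and $\partial_cG$ solve the same equations with zero initial data and right-hand sides $F'$ and $G'-G$. Since $(Z_j^*)''=\mu_jZ_j^*+Z_j$, the formula for $Y$ follows. □

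If $\ell>0$, then $m_1^-<0$ and $m_1^-<m_2^-<1<m_2^+<m_1^+$. In this case

$$F=\alpha_1e^{m_1^+\xi}+(1-\alpha_1)e^{m_1^-\xi},\qquad G=\alpha_2e^{m_2^+\xi}+(1-\alpha_2)e^{m_2^-\xi},\tag{2.7}$$

where

$$\alpha_1=\frac{k}{2\sqrt{\mu_1}\,m_1^+}\in(0,1),\qquad \alpha_2=\frac{\ell}{2\sqrt{\mu_2}\,(m_2^+-1)}\in(0,1).$$

PROPOSITION 2.2. *Let $c>0$ and $x>y$.*

(a) *If $W(x;y,c)\ge0$, then $V(x;y,c)>0$.*

(b) *If $x\le a$, then $W>0$. If $x>a$, then $W<0$ for $y$ close to $x$. Also $P\to+\infty$ as $x\to\infty$ with $y$ fixed, and as $y\to-\infty$ with $x$ fixed.*

(c) *If $\ell>0$ and $W=W_x=0$ at $x$, then $W_{xx}>0$ there.*

(d) *$Y_xV-YV_x>0$.*

PROOF. By (2.2), the ratio $Z_1/Z_2$ increases strictly from $1$ as $\xi$ increases from $0$.

(a) Suppose that $V\le0$ at $x$. By (2.6), $V<0$ on $(y,x)$ and $h(y)<0$. Hence $LW=cV+h<0$ on $[y,x]$, and (2.3) gives $W(x;y,c)<0$.

(b) If $x\le a$, then $V$ and $h$ are positive on $(y,x)$, and (2.3) applies. If $x>a$, use $W\sim h(x)(x-y)^2/2$ as $y\uparrow x$. As $x\to\infty$, the term $\alpha_1e^{m_1^+\xi}$ dominates $P$. As $y\to-\infty$, we have $-\partial_yP\ge h(y)e^{(n+c)\xi/2}Z_1\to\infty$.

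(c) By (2.7), $W(\cdot\,;y,c)$ is a real combination of at most six exponentials. It therefore has at most five real zeros, counted with multiplicity. The extreme exponents are $m_1^\pm$ and their coefficients are positive. So $W$ is positive near $\pm\infty$, and the number of zeros is even and at most four. The zeros at $y$ and $x$ must then be exactly double, and there are no others. Thus $W\ge0$ and $W_{xx}(x)>0$.

(d) Let $\hat V$ and $\hat Y$ be the brackets in (2.6). The Wronskian $\hat Y'\hat V-\hat Y\hat V'$ vanishes at $\xi=0$. Its derivative is

$$\hat Y''\hat V-\hat Y\hat V''=\hat V^2+ck\ell e^y\,Z_1Z_2\Big(\frac{Z_2^*}{Z_2}-\frac{Z_1^*}{Z_1}\Big).$$

By (2.2), $\partial_\mu\ln Z$ decreases in $\mu$, so the last term is nonnegative. Since $\hat V$ has at most one positive zero, the Wronskian is positive for $\xi>0$. Multiplication by $e^{(n+c)\xi}$ gives (d). □

EXAMPLE 2.1. If $q=0$, then $G=e^\xi$ and $W=F(x-y)-1$ is a travelling wave. The equation for $w$ is then invariant under translation in $x$. Dividends destroy this invariance, and the second pair of exponentials in (2.7) compensates for its loss.

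**3. Transforming the option value.** We can now state the first result.

THEOREM 3.1. *If $0\le q\le r$, then $\ln b$ is strictly convex on $[0,\infty)$ and $b''(\tau)>0$ for all $\tau>0$.*

The proof uses a transform which we define for all $q\ge0$. Fix $c>0$, $x\in\mathbb R$ and $\omega\ge0$. By Proposition 2.2(a), the function $y\mapsto W(x;y,c)$ on $(-\infty,x)$ has negative derivative wherever it is nonnegative. By Proposition 2.2(b), if $\omega>0$ or $x>a$, it takes the value $\omega$ at exactly one point, which we call $y_c(x,\omega)$. For $x\le a$, set $y_c(x,0)=x$. In every case

$$\operatorname{sign}\big(W(x;y,c)-\omega\big)=\operatorname{sign}\big(y_c(x,\omega)-y\big),\qquad y<x.\tag{3.1}$$

The function $y_c$ is analytic where $y_c<x$, by the implicit function theorem. At the remaining points it is continuous, by (3.1) and the inequality $y_c\le x$. Define

$$\Theta_c(x,t)=y_c\big(x,w(x,t)\big)+ct,\qquad x\ge s(t),\ t\ge0.$$

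Thus $\Theta_c(x,t)$ is the intercept of the line of slope $-c$ whose exact solution agrees with $p$ at $(x,t)$. It is continuous, and

$$\Theta_c(s(t),t)=s(t)+ct.$$

In $\Omega$ it is smooth, and it is analytic in $x$ because solutions of $u_t=Lu$ are. Differentiating $w=W(x;\Theta_c-ct,c)$ gives

$$V\,\partial_x\Theta_c=W_x-w_x=P_x-p_x,\qquad V>0.\tag{3.2}$$

PROPOSITION 3.3 below will show that $\Theta_c$ cannot gain oscillations. We first record its local properties.

PROPOSITION 3.2. *Let $c>0$ and $\Theta=\Theta_c$.*

(a) *At a point of $\Omega$ where $\Theta_x=0$, we have $\Theta_t=\Theta_{xx}$.*

(b) *Let $t>0$ and $c\ne\nu(t)$. For $x>s(t)$ close to $s(t)$, the difference $\Theta(x,t)-\Theta(s(t),t)$ has the sign of $c-\nu(t)$.*

(c) *There is $X>0$ such that $\Theta_x>0$ for all $x\ge X$ and $t\ge0$.*

(d) *Let $0<c'<c$. If $\partial_x\Theta_{c'}\ge0$ at a point of $\Omega$, then $\partial_x\Theta_c>0$ there.*

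(e) *On $(s(0),0)$ and on $(0,\infty)$, every critical point of $\Theta(\cdot,0)$ has $\Theta_{xx}>0$. Hence $\Theta(\cdot,0)$ has no local maximum in $(s(0),\infty)$ if $q\le r$. If $q>r$, the only possible one is $x=0$.*

PROOF. (a) We have $w_t=cV-V\Theta_t$. Where $\Theta_x=0$, (2.5) gives

$$Lw=cV+h-V\Theta_{xx}.\tag{3.3}$$

Now use $w_t=Lw-h$.

(b) Let $f=W(\cdot\,;s(t),c)-w(\cdot,t)$. Then $f=f'=0$ at $s(t)$. By (2.1), (2.5) and (2.6),

$$Lf=cV-w_t=(c-\nu)\,h(s)\,(x-s)+O\big((x-s)^2\big).$$

By (2.3), $f$ has the sign of $c-\nu$ near $s(t)$. The claim follows from (3.1).

(c) Choose $X>0$ so that $P(x;0,c)>1$ for $x\ge X$. For such $x$, (3.1) gives $y=y_c(x,w)>0$. The function $P(\cdot\,;y,c)$ is negative at $y$ and equals $p\ge0$ at $x$.

Suppose that $P_x\le0$ at $x$. Then the maximum of $P$ on $[y,x]$ is attained at some $z\in(y,x]$ where $P\ge0$, $P_x=0$ and $P_{xx}\le0$. So $LP(z)\le0$. But $W(z)=P(z)+e^z-1>0$, and Proposition 2.2(a) gives $LP(z)=cV>0$. This contradiction shows that $P_x>0$ at $x$. Since $p_x\le0$, (3.2) gives the claim.

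(d) Fix $(x,t)\in\Omega$. We have $\partial_cy_c=Y/V$, so by Proposition 2.2(d)

$$\frac d{dc}W_x(x;y_c,c)=\frac{Y_xV-YV_x}{V}>0.$$

Now apply (3.2).

(e) On $(0,\infty)$ we have $w(x,0)=e^x-1$ and $Lw=h$. At a critical point, (3.3) gives $\Theta_{xx}=c$. The interval $(s(0),0)$ is nonempty only if $q>r$, and there $w(\cdot,0)=0$. At a critical point, $W=W_x=0$ and $V\Theta_{xx}=W_{xx}$. This is positive by Proposition 2.2(c). □

3.1. *Counting rises and falls.* Let $\epsilon_1,\dots,\epsilon_m$ be alternating signs. We say that $\Theta_c$ *has the pattern* $(\epsilon_1,\dots,\epsilon_m)$ at time $t$ if there are points $s(t)\le x_0<\dots<x_m$ such that

$$d_i=\epsilon_i\big(\Theta_c(x_i,t)-\Theta_c(x_{i-1},t)\big)>0,\qquad 1\le i\le m.$$

PROPOSITION 3.3. *Suppose that $\epsilon_m=-1$. If $\Theta_c$ has the pattern $(\epsilon_1,\dots,\epsilon_m)$ at time $t_1$, then it has this pattern at every time $t_0\in[0,t_1)$.*

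PROOF. Write $\Theta=\Theta_c$. By Proposition 3.2(c), we may take $x_m\le X$. Suppose that the pattern is absent at $t_0$. For small $\delta>0$, the function

$$\min_id_i-\delta(t-t_0)$$

has a positive maximum on the compact set where $t_0\le t\le t_1$ and $s(t)\le x_0\le\dots\le x_m\le X$. The maximum is attained at a time $t_*>t_0$, and at distinct points.

Among the maximizing configurations at time $t_*$, choose one for which $\sum d_i$ is largest. Its points are alternately peaks and valleys. Raising a peak or lowering a valley increases each adjacent $d_i$. Hence every peak is a local maximum of $\Theta(\cdot,t_*)$ on $[s(t_*),X]$, and every valley is a local minimum. The last point is a valley, so $x_m<X$.

Now vary $t$. Keep the interior points fixed, and let $x_0=s(t)$ if $x_0$ is on the boundary. At $t_*$, the time derivative of $\Theta$ is nonpositive at each peak and nonnegative at each valley. For interior points this follows from Proposition 3.2(a). For a boundary point the derivative is $c-\nu(t_*)$, and Proposition 3.2(b) applies.

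Thus $d_i(t_*-\eta)\ge d_i(t_*)-o(\eta)$ as $\eta\downarrow0$, for every $i$. The term $-\delta(t-t_0)$ gains $\delta\eta$, which contradicts maximality. □

COROLLARY 3.4. *Suppose that $0<t_1<t_2$ and $\nu(t_1)<c<\nu(t_2)$. Then $\Theta_c$ has the pattern $(-)$ at all times $t\le t_2$, and the pattern $(+,-)$ at all times $t\le t_1$. Moreover, $\Theta_c(\cdot,t_1)$ has an interior local maximum with value greater than $s(t_1)+ct_1$.*

PROOF. By Proposition 3.2(b), the pattern $(-)$ is present at $t_2$, and hence at all earlier times. So $\Theta_c(x_0,t_1)>\Theta_c(x_1,t_1)$ for some $x_0<x_1$. At time $t_1$, the function $\Theta_c$ rises from the boundary. Its maximum on $[s(t_1),x_1]$ therefore exceeds its values at both ends. This gives the local maximum and the pattern $(+,-)$ at $t_1$. Apply Proposition 3.3 again. □

LEMMA 3.5. *For any $q\ge0$, the speed $\nu$ is not constant on any interval.*

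PROOF. Suppose that $s(t)=y-ct$ on an interval. Then $c>0$, and $p$ and $P(x;y-ct,c)$ have the same Cauchy data on a noncharacteristic segment. By Holmgren's theorem and analyticity in $x$, they agree for all $x>s(t)$ at those times. But $p$ is bounded and $P$ is not. □

PROOF OF THEOREM 3.1. Suppose that $\nu(t_1)<\nu(t_2)$ for some $0<t_1<t_2$, and choose $c$ between these values. By Corollary 3.4, $\Theta_c$ has the pattern $(+,-)$ at time $0$. It therefore has an interior local maximum, contrary to Proposition 3.2(e).

So $\nu$ is nonincreasing, and it is strictly decreasing by Lemma 3.5. Thus $s$ is strictly convex. Finally, $(e^s)''=e^s(\ddot s+\nu^2)>0$. □

EXAMPLE 3.1. An option on a futures price corresponds to $q=r$. This case lies outside the results of [2, 7, 11] for every $\sigma$. Theorem 3.1 shows that its boundary is convex. It also shows that linear interpolation of $\ln b$ between exact values always overestimates the boundary.

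**4. The case $q>r$.** Now $s(0)=a<0$, so the strike lies inside the continuation region. The kink of the payoff may give $\Theta_c$ a local maximum, which can later reach the boundary. We show that the maxima belonging to different slopes can arrive only in increasing order of slope.

THEOREM 4.1. *Let $q>r$. Then exactly one of the following holds.*

(i) *The function $s$ is strictly convex on $[0,\infty)$.*

(ii) *There are times $0<T_1<T_2<\infty$ such that $s$ is strictly convex on $[0,T_1]$, strictly concave on $[T_1,T_2]$ and strictly convex on $[T_2,\infty)$.*

*In case* (i), *$b''>0$ for all $\tau>0$. In case* (ii), *$b''>0$ whenever $t=\sigma^2\tau/2>0$ lies outside $(T_1,T_2)$.*

The proof rests on two lemmas. By Propositions 3.2(e) and 3.3,

$$\text{the pattern }(+,-,+,-)\text{ never occurs.}\tag{4.1}$$

LEMMA 4.2. *Suppose that $0<t_1<t_2$ and $\nu(t_1)<c<\nu(t_2)$.*

(a) *The point $x=0$ is a strict local maximum of $\Theta_c(\cdot,0)$.*

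(b) *For $0<t\le t_1$, the function $\Theta_c(\cdot,t)$ has exactly one local maximum $u_c(t)$ in $(s(t),\infty)$, and it is strict. The function $u_c$ is continuous, and $u_c(t)\to0$ as $t\to0$.*

(c) *$s(t_1)+ct_1<\Theta_c(0,0)$.*

PROOF. (a) By Corollary 3.4 and Proposition 3.2(e), $0$ is a local maximum. It is strict because there is at most one critical point on each side of it.

(b) Corollary 3.4 gives existence. Local maxima are strict, since $\Theta_c(\cdot,t)$ is analytic and not constant. Two of them would contradict (4.1). A strict local maximum survives a uniformly small perturbation, so uniqueness implies continuity. The same argument at $t=0$, with (a), gives the limit.

(c) Put $\theta(t)=\Theta_c(u_c(t),t)$. This is continuous and tends to $\Theta_c(0,0)$ as $t\to0$. For $t'$ near $t$, the point $u_c(t')$ maximizes $\Theta_c(\cdot,t')$ on a fixed neighborhood of $u_c(t)$. Hence, by Proposition 3.2(a),

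$$\theta(t-\eta)\ge\Theta_c(u_c(t),t-\eta)\ge\theta(t)-o(\eta),\qquad \eta\downarrow0.$$

So $\theta$ is nonincreasing. By Corollary 3.4, $\theta(t_1)>s(t_1)+ct_1$. □

LEMMA 4.3. *There are no times $0<t_1<t_2<t_3<t_4$ with*

$$\nu(t_1)<\nu(t_2),\qquad \nu(t_2)>\nu(t_3),\qquad \nu(t_3)<\nu(t_4).$$

PROOF. Suppose that such times exist. Choose $c'$ between $\nu(t_3)$ and $\min(\nu(t_2),\nu(t_4))$. Then choose $c$ between $\max(\nu(t_1),c')$ and $\nu(t_2)$. We have

$$c'<c,\qquad \nu(t_1)<c<\nu(t_2),\qquad \nu(t_3)<c'<\nu(t_4).$$

Lemma 4.2 defines $u_c$ on $(0,t_1]$ and $u_{c'}$ on $(0,t_3]$. By Proposition 3.2(d), wherever these curves are defined,

$$\partial_x\Theta_{c'}(u_c(t),t)<0,\qquad \partial_x\Theta_c(u_{c'}(t),t)>0.\tag{4.2}$$

In particular, they never meet.

We first show that $u_{c'}(t_1)<u_c(t_1)$. Choose a small $\eta>0$ with $\Theta_{c'}(-2\eta,0)<\Theta_{c'}(-\eta,0)$. For small $t$ this inequality persists,and $u_c(t)>-\eta$. So $\partial_x\Theta_{c'}(\cdot,t)$ is positive somewhere to the left of $u_c(t)$. By (4.2), $\Theta_{c'}(\cdot,t)$ has a local maximum to the left of $u_c(t)$. Thus $u_{c'}(t)<u_c(t)$ for small $t$, and by continuity up to $t_1$.

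For $t_1\le t\le t_2$, let

$$\mathcal N_t=\{x>s(t):\partial_x\Theta_c(x,t)<0\}.$$

This set is nonempty by Corollary 3.4, and it does not contain $u_{c'}(t)$. We claim that it lies entirely on one side of $u_{c'}(t)$. Otherwise, by (4.2), $\Theta_c$ has the pattern $(-,+,-)$ at time $t$, and hence at time $t_1$. At time $t_1$ it rises from the boundary. Replace the first point of the pattern by a maximum point on the interval from $s(t_1)$ to the second point. Prepending $s(t_1)$ then gives $(+,-,+,-)$, contrary to (4.1).

Consider the times at which $\mathcal N_t$ meets the left side of $u_{c'}(t)$, and those at which it meets the right side. These are disjoint, relatively open sets covering $[t_1,t_2]$. The first contains $t_2$, because $\Theta_c$ falls from the boundary at that time. The second contains $t_1$, because $u_c(t_1)$ is a strict local maximum to the right of $u_{c'}(t_1)$. This contradicts connectedness. □

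PROOF OF THEOREM 4.1. Let $J=\{t>0:\dot\nu(t)>0\}$. If $J$ is empty, Lemma 3.5 gives (i). Otherwise put $T_1=\inf J$ and $T_2=\sup J$.

By Lemma 4.3, $\dot\nu$ cannot be negative between two points of $J$. With Lemma 3.5, this shows that $\nu$ is strictly increasing on $(T_1,T_2)$ and strictly decreasing before and after. We have $T_1>0$, since $\nu$ is unbounded near $0$ by (F4). We have $T_2<\infty$, since $\nu$ is positive and integrable by (F2). The assertions on $b''$ follow from $(e^s)''=e^s(\ddot s+\nu^2)$. □

COROLLARY 4.4. *Let $q>0$ and $r\ge0$. The logarithm of the exercise boundary of the American call is strictly concave if $r\le q$. If $r>q$, it has at most one convex arc.*

PROOF. By put–call symmetry [6], the call boundary is $K^2/b$, where $b$ is the put boundary with $r$ and $q$ interchanged. □

**5. Determining which shape occurs.** Throughout this section $q>r$. We write $A=-a=\ln(q/r)>0$. Note that $n>1$.

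5.1. *Small volatility or large dividends.* Lemma 4.2 shows that a concave arc requires an exact solution which passes through the kink of the payoff. Since that solution is explicit, we can test whether this is possible.

THEOREM 5.1. *Given $k_0>0$ and $\gamma>1$, there is $\ell_0$ such that $s$ is strictly convex whenever $k\ge k_0$, $\ell\ge\gamma k$ and $\ell\ge\ell_0$. In particular, $\ln b$ is strictly convex for fixed $q>r$ and all small $\sigma$. It is also strictly convex for fixed $r,\sigma$ and all large $q$.*

PROOF. Suppose that case (ii) of Theorem 4.1 holds along a sequence of admissible parameters with $\ell\to\infty$. Implied constants depend only on $k_0$ and $\gamma$. We have

$$n\to\infty,\qquad A\ge\ln\gamma,\qquad k/n=O(1),\qquad kA\le\ell-k<n.$$

Also $m_+=n+O(1)$. From $k=-m_+m_-$ and $\ell=(m_+-1)(1-m_-)$ we get

$$s_\infty=a+\ln(1-1/m_+),\qquad h(s_\infty)=k/m_+=O(1).\tag{5.1}$$

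Choose $c$ with $\nu(T_1)<c<\nu(T_2)$. Put $y=\Theta_c(0,0)<0$ and $\xi=-y$. By Lemma 4.2(c),

$$s(T_1)+cT_1<y.\tag{5.2}$$

The one-sided derivatives of $p(\cdot,0)$ at $0$ are $-1$ and $0$. Hence Lemma 4.2(a) and (3.2) give

$$P(0;y,c)=0,\qquad -1\le P_x(0;y,c)\le0.\tag{5.3}$$

*Step 1. The slope $c$ is exponentially small.* Write $M=m_1^+$ and $\Delta=\sqrt{\mu_1}-\sqrt{\mu_2}$. Then $M>n+c$, $2\sqrt{\mu_1}\le2M$ and

$$\frac c{2M}\le\Delta\le\frac c{n+c-1}<1.$$

By (2.7), at $x=0$ we have $P=E_1-E_2+R$, where

$$E_1=\alpha_1e^{M\xi},\qquad E_2=\alpha_2e^{y+m_2^+\xi},\qquad R=e^{m_1^-\xi}\big[1-\alpha_1-(1-\alpha_2)e^{-(1-\Delta)\xi}\big].$$

Here $|R|\le1$. The contribution of the two terms of $R$ to $P_x$ is $O(1)$, because $-k/n\le m_1^-<m_2^-<1$. So (5.3) gives

$$E_2=E_1+R,\qquad \Delta E_1=m_2^+R+O(1).\tag{5.4}$$

Since $\alpha_1\ge k/(2M^2)$, it follows that $c\le CM^4e^{-M\xi}$.

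Next, $V(0;y,c)>0$ means that $Z_1/Z_2>e^{A-\xi}$. Also $Z_1/Z_2\le e^{\Delta\xi}$, because $\partial_\kappa\ln(\sinh(\kappa\xi)/\kappa)\le\xi$. Hence $\xi>A/(1+\Delta)>A/2$.

It follows that $c\to0$, so $\Delta\to0$ and $M=n+O(1)$. By (5.2), $y>s_\infty$, so $\xi<A+O(1/n)$. We conclude that

$$\xi=(1+o(1))A,\qquad c\le e^{-(1-o(1))nA}.\tag{5.5}$$

*Step 2. The boundary is close to $s_\infty$ at an early time.* We have $\alpha_1=O(1/n)$ and $|m_1^-|\xi\le1+o(1)$. By (5.5), $R$ is bounded below by a positive constant. Therefore (5.4) gives $\Delta E_1\ge nR/2$ for large $n$, and so $E_2/E_1\le1+2\Delta/n$. Taking logarithms,

$$y\le\ln(\alpha_1/\alpha_2)+\Delta\xi+2\Delta/n.$$

Now

$$\frac{\alpha_1}{\alpha_2}=e^a\,\frac{(m_2^+-1)\sqrt{\mu_2}}{M\sqrt{\mu_1}}\le e^a\Big(1-\frac1M\Big),\qquad 0\le M-m_+\le c.$$

By (5.1), $\ln(\alpha_1/\alpha_2)\le s_\infty+O(c/n^2)$. Thus

$$y-s_\infty\le(1+o(1))\,cA/n.$$

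Put $T=3A/(2n)$. Since $s(T_1)\ge s_\infty$, (5.2) gives $T_1<T$ for large $n$. Using (5.2) again, with (5.5),

$$s(T)-s_\infty\le s(T_1)-s_\infty\le e^{-(1-o(1))nA}.\tag{5.6}$$

*Step 3. The boundary cannot converge so quickly.* Let $d=p_\infty-p\ge0$ and $w_\infty=p_\infty-(1-e^x)$. The function $w_\infty$ is increasing on $[s_\infty,\infty)$, where $Lw_\infty=h$. By (2.3) and (5.1),

$$w_\infty(a)\ge k\int_0^{a-s_\infty}z(1-e^{-z})\,dz\ge C^{-1}n^{-3}.$$

For large $n$, the interval $I=[a,a+2\pi/n]$ lies to the left of $0$. On it $d(\cdot,0)=w_\infty\ge w_\infty(a)$, and $d_t=Ld$ in its interior. The function

$$e^{-\pi}w_\infty(a)\,e^{n(x-a)/2-(n^2/2+k)t}\sin\frac{n(x-a)}2$$

solves the same equation and lies below $d$ on the parabolic boundary of $I\times[0,T]$. By the maximum principle, at $x_*=a+\pi/n$ we have

$$d(x_*,T)\ge e^{-(3/4+o(1))nA}.$$

On the other hand, $d(\cdot,T)$ and its derivative vanish at $s_\infty$. We have $Ld=h$ on $(s_\infty,s(T))$, and $Ld=-w_t\le0$ beyond $s(T)$. Since $x_*-s_\infty=O(1/n)$, (2.3) and (5.1) give

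$$d(x_*,T)\le C\,(s(T)-s_\infty).$$

The last two inequalities contradict (5.6). □

5.2. *Large volatility.* The mechanism here is the one found in [4] for $q$ close to $r$: the influence of the strike reaches the boundary abruptly. We show that it operates for every $q>r$.

THEOREM 5.2. *Fix $q>r$. For all sufficiently large $\sigma$, the boundary $b$ is not convex, and case* (ii) *of Theorem 4.1 holds.*

PROOF. As $\sigma\to\infty$, we have $\ell\to0$, $k=e^a\ell$ and $n\to1$, with $a$ fixed. Put

$$\Lambda=\ln(1/\ell),\qquad t_1=\frac{A^2}{8\Lambda},\qquad t_2=16t_1,\qquad \eta=\frac{2\Lambda}A.$$

For large $\sigma$ we have $\eta\ge1$. Then

$$\bar p=1-e^x+\ell te^x+e^{\eta x+\eta^2t}$$

dominates the payoff, and

$$\bar p_t-L\bar p=k+\ell^2te^x+(n\eta+k)e^{\eta x+\eta^2t}>0.$$

By Itô's formula and optional stopping, $p\le\bar p$. Hence $w(a,t_1)\le\ell t_1+\ell^{3/2}=o(k)$. Since $Lw\ge h$ in $\Omega$, (2.3) gives

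$$w(a,t_1)\ge k\int_0^{a-s(t_1)}z(1-e^{-z})\,dz.$$

Therefore $s(t_1)\to a$.

Next, $p$ dominates the European put. Put–call parity gives

$$w(x,t)\ge e^{-kt}E(e^\zeta-1)^+-kt,$$

where $\zeta$ is Gaussian with mean $x-nt$ and variance $2t$. At $(x,t)=(2a,t_2)$, the expectation equals

$$\exp\Big(-(1+o(1))\frac{x^2}{4t}\Big)=\ell^{1/2+o(1)}.$$

This is much larger than $kt_2$, so $s(t_2)<2a$ for large $\sigma$.

If $e^s$ were convex, we would have

$$e^a-e^{s(t_1)}\ge\frac{e^a-e^{s(t_2)}}{16}\ge\frac{e^a-e^{2a}}{16}.$$

This contradicts $s(t_1)\to a$. □

Theorems 3.1 and 5.2 together give the following.

COROLLARY 5.3. *Let $r>0$ and $q\ge0$. The exercise boundary of the American put is convex for every $\sigma>0$ if and only if $q\le r$.*

NOTE. For $q>r$ we have not located the transition between the two shapes, nor shown that a single critical volatility separates them. We also do not know whether $b$ itself can have more than one concave arc inside $[T_1,T_2]$.
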